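\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\alt}{\mathrm{A}}
\newcommand{\mg}{\mathrm{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
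\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title{A Short Classification of $2$-Neighbour-Transitive Codes\\ with Small Blocks of Imprimitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code in a Hamming graph is \emph{$2$-neighbour-transitive} when the vertices at distance $0$, $1$ and $2$ from it form three orbits of its automorphism group. Gillespie, Hawtin and Praeger determined those codes of this kind that have minimum distance at least $5$ and extend a subspace no larger than the alphabet. They are the binary repetition codes, the Hadamard code of length $12$ and its punctured code. We give a simpler proof. An averaging argument restricts the normal subgroups of the stabiliser of an entry, and a comparison with the list of almost simple $2$-transitive groups then bounds the length of a non-trivial extension by $12$. Neither Hering's theorem nor the classification of inclusions between $2$-homogeneous groups is needed.
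\end{abstract}

\section{Introduction}

Neighbour-transitivity is a group-theoretic counterpart of the regularity conditions on codes that go back to Delsarte \cite{Del}. Among $2$-neighbour-transitive codes, those whose group is faithful on entries were treated in \cite{GGHP}, and those with an almost simple action on the alphabet in \cite{GH}. Gillespie, Hawtin and Praeger \cite{GHP} began the study of the remaining, affine, case. Their theorem underlies later work on binary codes \cite{HP,BH}; see \cite{survey} for a survey.

A \emph{code} is a set $C$ of vertices of a Hamming graph $H(m,q)$. We write $\Aut(C)$ for the group of graph automorphisms preserving $C$, and $C_s$ for the set of vertices at distance exactly $s$ from $C$.

\begin{definition}
Given $X\leq\Aut(C)$, the code $C$ is \emph{$(X,2)$-neighbour-transitive} if $C$, $C_1$ and $C_2$ are orbits of $X$.
\end{definition}

When $q=p^d$ with $p$ prime, we take the alphabet to be $\F_p^d$, so that the vertices form the space $V=\F_p^{dm}$. Throughout, $K$ is the subgroup of $X$ that fixes every entry.

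\begin{definition}[\cite{GHP}]
Let $W$ be a non-zero $\F_p$-subspace of $V$. An $(X,2)$-neighbour-transitive code $C$ with $\zero\in C$ is an \emph{$(X,2)$-neighbour-transitive extension} of $W$ if $K$ stabilises $W$ and contains the group $T_W$ of translations by $W$. In particular $W\subseteq C$, and the extension is \emph{non-trivial} when this inclusion is proper.
\end{definition}

Our purpose is to give a simpler proof of the following result, \cite[Theorem~1.4]{GHP}. The codes $\cH$ and $\cP$ are described in Definition~\ref{haddef}.

\begin{theorem}\label{main}
Suppose that $C$ is a code in $H(m,p^d)$ with minimum distance $\delta\geq 5$, and that $C$ is an $(X,2)$-neighbour-transitive extension of a subspace $W$ with $\dim_{\F_p}W\leq d$. Then $p^d=2$ and $W$ is the binary repetition code. Moreover, for a suitable labelling of the entries, either
\begin{enumerate}
 \item $C=W$ and $\delta=m$;
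 \item $C$ is the Hadamard code $\cH$, with $m=12$ and $\delta=6$; or
 \item $C$ is the punctured Hadamard code $\cP$, with $m=11$ and $\delta=5$.
\end{enumerate}
\end{theorem}

The proof in \cite{GHP} compares the socles of the groups induced on the entries by $X$ and by the stabiliser of a codeword. Hering's theorem is used to show that the socles differ, and Bochert's bound to exclude the alternating group. The remaining pairs of groups are taken from the classification of inclusions in \cite[Proposition~4.4]{GGHP}. They are then examined in turn, using a tabulated bound on the size of a code and earlier characterisations of $\cH$ and $\cP$.

We instead let $X$ act on $\R^m$ by signed permutation matrices. Computing the mean and mean square of one function on $C$ gives a condition on every normal subgroup of the stabiliser of an entry (Lemma~\ref{key}). This is the main new step. The condition concerns a single $2$-transitive group, so pairs of groups need not be classified. It leads to $m\leq 12$, and the same averaging identity then identifies the code. Like the original, our proof depends on the classification of finite simple groups, but here only through the list of almost simple $2$-transitive groups. No earlier result on neighbour-transitive codes is assumed.

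Several ingredients are borrowed. The transitivity statements that open the proofs of Lemmas~\ref{binary} and~\ref{average} are \cite[Proposition~2.5 and Corollary~2.6]{GGHP}, and a count related to Lemma~\ref{binary} appears in \cite[Proposition~3.5]{HP}. The closest precursor of Lemma~\ref{key} is \cite[Lemma~3.5]{GHP}. That result obtains $2$-transitivity on entries by parity, as we do, and finds a subgroup of index $2$ in a two-point stabiliser when the stabiliser of a codeword is $2$-transitive. The divisibility argument for $m=12$ also comes from \cite{GHP}. Signed permutation actions of $2$-transitive groups are familiar from two-graphs and equiangular lines \cite{Tay,IM}, and normal subgroups of point stabilisers are a classical tool for such groups \cite{ONan}.

The standard facts that we quote are collected in Section~\ref{prelim}, and Theorem~\ref{main} is proved in Section~\ref{ext}.

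\section{Notation and preliminaries}\label{prelim}

\subsection{Hamming graphs and Hadamard codes}

The vertices of $H(m,q)$ are the tuples $\alpha=(\alpha_i)_{i\in M}$ over an alphabet $Q$, where $|Q|=q$ and $M$ is a set of $m$ \emph{entries}. The distance between two vertices is the number of entries in which they disagree, and the \emph{weight} of a vertex is its distance from $\zero$. We say that $\alpha$ \emph{covers} $\nu$ if $\alpha_i=\nu_i$ whenever $\nu_i\neq0$. Equivalently, $\nu$ lies on a shortest path from $\zero$ to $\alpha$, so automorphisms fixing $\zero$ preserve this relation.

The automorphism group of $H(m,q)$ is $\Sym(Q)\wr\Sym(M)$, and a subgroup $X$ induces a group $X^M\cong X/K$ on $M$. We write $X_i$, $X_{i,j}$ and $X_{\{i,j\}}$ for the stabilisers of an entry, an ordered pair of entries and an unordered pair of entries. A group is \emph{$2$-homogeneous} if it is transitive on unordered pairs.

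For $q=2$, vertices may be viewed as subsets of $M$, and the \emph{binary repetition code} is $\{\emptyset,M\}$. A $2$-$(11,5,2)$ \emph{design} is a family of $5$-subsets of an $11$-set, called blocks, such that each pair of points lies in exactly two blocks. Up to isomorphism there is just one such design \cite{Todd}. Its blocks are the translates of $\{2,6,7,8,10\}$ in $\F_{11}$.

\begin{definition}\label{haddef}
Let $D$ range over the eleven blocks of this design. The code $\cP$ consists of $\emptyset$, the sets $D$, and the complements of these twelve sets in $M=\F_{11}$. The code $\cH$ consists of $\emptyset$, the sets $D\cup\{*\}$, and the complements of these twelve sets in $M=\F_{11}\cup\{*\}$.
\end{definition}

\subsection{\texorpdfstring{$2$}{2}-Transitive groups}

We need the list of $2$-transitive groups only in the form below; see \cite[Table~7.4]{Cam} or \cite[Section~7.7]{DM}. The stabilisers can be found in \cite{DM,Atlas,Wil}.

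\begin{theorem}\label{list}
Let $G$ be a $2$-transitive group of degree $m>12$ with socle $S$. Then either $S$ is elementary abelian and regular, or $S$ and $m$ appear in Table~\ref{groups}. In line 9 we have $G\leq\PGaL_n(r)$, acting on the points of a projective space, and in lines 10 and 11 we have $G=S$.
\end{theorem}

For lines 1--8, the table also records a non-trivial normal subgroup $U$ of the point stabiliser $G_i$, and the stabiliser $U_j$ of a second point. In lines 1--3, $U$ is the normal Sylow subgroup of $S_i$ for the prime dividing $r$. In lines 4--8 it is the derived subgroup of $S_i$.

\begin{table}[ht]
\centering\small
\begin{tabular}{rllll}
 & $S$ & $m$ & $U$ & $U_j$\\
\hline
1 & $\PSL_2(r)$ & $r+1$ & order $r$ & $1$\\
2 & $\mathrm{Sz}(r)$ & $r^2+1$ & order $r^2$ & $1$\\
3 & $\PSU_3(r)$, $\mathrm{Ree}(r)'$ & $r^3+1$ & order $r^3$ or $9$ & $1$\\
4 & $\alt_m$ & $m$ & $\alt_{m-1}$ & $\alt_{m-2}$\\
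5 & $\alt_7$ & $15$ & $\PSL_3(2)$ & $\alt_4$\\
6 & $\mg_{22},\mg_{23},\mg_{24}$ & $22,23,24$ & $\PSL_3(4),\mg_{22},\mg_{23}$ & $2^4{:}\alt_5,\PSL_3(4),\mg_{22}$\\
7 & $\mathrm{Co}_3$ & $276$ & $\mathrm{McL}$ & $\PSU_4(3)$\\
8 & $\Sp_{2n}(2)$, $n\geq3$ & $2^{n-1}(2^n\pm1)\neq36$ & $\Omega^\pm_{2n}(2)$ & $2^{2n-2}{:}\Omega^\pm_{2n-2}(2)$\\
\hline
9 & $\PSL_n(r)$, $n\geq3$ & $(r^n-1)/(r-1)$ & & \\
10 & $\Sp_6(2)$ & $36$ & & \\
11 & $\mathrm{HS}$ & $176$ & & \\
\hline
\end{tabular}
\caption{Non-abelian socles of $2$-transitive groups of degree $m>12$. Each group in the last column is perfect or is $\alt_4$, so none has a subgroup of index $2$.}\label{groups}
\end{table}

Part 1 of the next result is the theorem of Galois and Dickson \cite[II.8.28]{Hup}. Parts 2 and 3 are read from \cite{Atlas}.

\begin{proposition}\label{facts}
The following hold.
\begin{enumerate}
 \item For $r>11$, the group $\PSL_2(r)$ has no faithful action on $r$ points.
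 \item A maximal subgroup of $\Sp_6(2)$ of order divisible by $35$ is a point stabiliser in the action of degree $36$.
 \item A maximal subgroup of $\mathrm{HS}$ of order divisible by $11$ is isomorphic to $\mg_{11}$ or $\mg_{22}$, so its order is not divisible by $25$.
\end{enumerate}
\end{proposition}

\section{Extensions as orbits of signed permutation groups}\label{ext}

Let $C$, $X$ and $W$ satisfy the hypotheses of Theorem~\ref{main}, and put $q=p^d$. We first determine $W$. We then show that a non-trivial extension has length at most $12$, and finally identify it.

\begin{lemma}\label{binary}
We have $q=2$, the code $W$ is the binary repetition code, $K=T_W$, and $X_\zero$ is $2$-homogeneous on $M$.
\end{lemma}

\begin{proof}
As $\delta\geq5$, a vertex of weight $2$ lies in $C_2$ and has $\zero$ as its only nearest codeword. An element of $X$ carrying one such vertex to another therefore fixes $\zero$. So $X_\zero$ is transitive on the vertices of weight $2$, and hence is $2$-homogeneous on $M$.

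Now $W=\zero^K$ is invariant under $X_\zero$, because $K\trianglelefteq X$. A non-zero word of $W$ has weight at least $5$, so it covers some vertex of weight $2$. Hence every vertex of weight $2$ is covered by a non-zero word of $W$. The $(q-1)^2$ such vertices supported on a given pair of entries require distinct words, so $(q-1)^2\leq|W|-1\leq q-1$. Thus $q=|W|=2$, and the non-zero word of $W$, which covers every vertex of weight $2$, is $(1,\ldots,1)$. Since $q=2$, all elements of $K$ are translations, and so $K=T_W$.
\end{proof}

From now on assume that $C\neq W$. Rename the symbols $0$ and $1$ as the real numbers $+1$ and $-1$, respectively. Then $C$ lies in the Euclidean space $\R^m$, with orthonormal basis $(e_i)_{i\in M}$, and the zero word becomes $\one=\sum_i e_i$. Vertices at distance $s$ have inner product $m-2s$. The group $X$ consists of signed permutation matrices, and by Lemma~\ref{binary} its only diagonal matrices are those of $K=\{\pm I\}$. Put
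\[
 G=X^M\cong X/\{\pm I\},\qquad Y=X_\one .
\]
The group $Y$ consists of permutation matrices, and we identify it with a $2$-homogeneous subgroup of $G$. Its index in $G$ is $|C|/2>1$.

For distinct $i,j\in M$ and $x\in X_{\{i,j\}}$, let $\eps_{ij}(x)$ be the product of the signs in rows $i$ and $j$ of $x$. Thus
\[
 (\alpha^x)_i(\alpha^x)_j=\eps_{ij}(x)\,\alpha_i\alpha_j\qquad\text{for all }\alpha\in\R^m .
\]
The map $\eps_{ij}$ is a homomorphism to $\{\pm1\}$ with $\eps_{ij}(-I)=1$, so it is also defined on $G_{\{i,j\}}$.

\begin{lemma}\label{average}
Let $i,j\in M$ be distinct.
\begin{enumerate}
 \item The group $X_{\{i,j\}}$ is transitive on $C$, and $\eps_{ij}$ is non-trivial.
 \item The group $G$ is $2$-transitive on $M$.
 \item The group $X$ is irreducible on $\R^m$, and
 \begin{equation}\label{frame}
  \frac1{|C|}\sum_{\alpha\in C}\ip a\alpha\ip b\alpha=\ip ab\qquad\text{for all }a,b\in\R^m.
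 \end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Y$ is $2$-homogeneous, $X$ is transitive on pairs consisting of a codeword and a $2$-subset of $M$. So $X_{\{i,j\}}$ is transitive on $C$. Some codeword is not constant, and one of its images $\alpha$ under $Y$ has $\alpha_i\alpha_j=-1$. An element $x\in X_{\{i,j\}}$ with $\one^x=\alpha$ has $\eps_{ij}(x)=-1$, which proves part 1.

In particular $|G|$ is even, so some element of $G$ interchanges two entries. Together with $2$-homogeneity, this gives part 2.

Let $A$ be a real symmetric matrix commuting with $X$. With $x$ as above, we get $A_{ij}=\eps_{ij}(x)A_{ij}=-A_{ij}$. Hence $A$ is diagonal, and so scalar, since $G$ is transitive. Taking $A$ to be the orthogonal projection onto an invariant subspace proves irreducibility. Taking $A_{kl}=|C|^{-1}\sum_{\alpha\in C}\alpha_k\alpha_l$, which has $A_{kk}=1$, gives $A=I$, and this is \eqref{frame}.
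\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $i,j\in M$ be distinct and let $1\neq U\trianglelefteq G_i$. Then $\eps_{ij}$ is non-trivial on $U_j$. In particular, $U_j$ has a subgroup of index $2$.
\end{lemma}

\begin{proof}
Each element of $G_i$ has exactly one preimage in $X$ that fixes $e_i$. Using these preimages, regard $U$ as a normal subgroup of $X_i$. Suppose that $\eps_{ij}$ is trivial on $U_j$. Then no element of $U$ sends $e_j$ to $-e_j$, so the orbit
\[
 e_j^U=\{v_1,\ldots,v_n\},\qquad v_1=e_j,
\]
is an orthonormal set of signed basis vectors. Here $n\geq2$, since $G_i$ is transitive on $M\setminus\{i\}$ and so its non-trivial normal subgroup $U$ fixes no point of that set. Put $v=v_1+\cdots+v_n$ and define
\[
 f(\alpha)=\ip{v_1}\alpha\ip{v-v_1}\alpha\qquad(\alpha\in C).
\]
As $\ip{v_1}\alpha=\pm1$, equation \eqref{frame} shows that $f$ has mean $0$ and that $f^2$ has mean $n-1$.

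An element of $X_{i,j}$ normalises $U$, so it multiplies $v_1$ and $v$ by the same sign, and therefore preserves $f$. Since $X_{i,j}$ has index $2$ in the transitive group $X_{\{i,j\}}$, it has either one orbit on $C$ or two orbits of equal size. As $f$ has mean $0$, in both cases $f^2$ is constant. Hence
\[
 \ip{v-v_1}\alpha^2=n-1\qquad\text{for every }\alpha\in C.
\]
Applying an element of $U$ gives the same equation with $v_2$ in place of $v_1$. By \eqref{frame}, some $\alpha\in C$ has $\ip{v_1}\alpha\ip{v_2}\alpha=-1$. With $t=\ip v\alpha$, the two equations for this $\alpha$ read $(t-1)^2=(t+1)^2=n-1$. So $t=0$ and $n=2$.

Write $v_2=\pm e_k$, so that $f(\alpha)=\ip{v_1}\alpha\ip{v_2}\alpha$ takes values in $\{\pm1\}$. The group $X_{i,j}$ fixes $k$, and has the same order as $X_{j,k}$ by $2$-transitivity, so $X_{i,j}=X_{j,k}$. Thus $f$ is preserved by $X_{j,k}$, and also by an element of $U$ interchanging $v_1$ and $v_2$. These generate $X_{\{j,k\}}$, which is transitive on $C$. So $f$ is a non-zero constant, whereas its mean is $0$.
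\end{proof}

We now bound the length, taking the two types of socle in turn.

\begin{lemma}\label{simple}
If the socle of $G$ is non-abelian, then $m\leq12$.
\end{lemma}

\begin{proof}
Otherwise $G$ belongs to a line of Table~\ref{groups}. Lemma~\ref{key} excludes lines 1--8.

In line 9, choose a basis $w_1,\ldots,w_n$ of $\F_r^n$ such that $w_1$ and $w_2$ span the points $i$ and $j$. The maps $w\mapsto w+\phi(w)w_1$, where $\phi$ is a linear form with $\phi(w_1)=0$, give a normal subgroup $U$ of $G_i$. Its subgroup $U_j$ is defined by $\phi(w_2)=0$, and has order $r^{n-2}>2$ because $m\neq7$. The matrices $\diag(1,\det A^{-1},A)$ with $A\in\GL_{n-2}(r)$ give elements of $G_{i,j}$ that permute $U_j\setminus\{1\}$ transitively by conjugation. So $\eps_{ij}$ is constant on $U_j\setminus\{1\}$. Its kernel meets this set, since $|U_j|>2$. Hence $\eps_{ij}$ is trivial on $U_j$, contrary to Lemma~\ref{key}.

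In lines 10 and 11, $Y$ is a proper transitive subgroup of $G$ whose order is divisible by $\binom m2$. As $\binom{36}2=35\cdot18$ and $\binom{176}2=11\cdot25\cdot56$, this contradicts Proposition~\ref{facts}.
\end{proof}

\begin{lemma}\label{affine}
If the socle $S$ of $G$ is abelian, then $m\leq12$.
\end{lemma}

\begin{proof}
Suppose that $m>12$, and let $N$ be the preimage of $S$ in $X$. Since $S$ is regular, $|N|=2m$ and every element of $N\setminus\{\pm I\}$ has trace $0$. If $m$ is odd, then $\{x\in N\mid\det x=1\}$ is a normal subgroup of $X$ of order $m$. Its average trace is $1$, so its fixed space is an $X$-invariant line, contradicting irreducibility. Hence $S$ is an elementary abelian $2$-group.

The non-identity elements of $S$ are conjugate in $G$, so all elements of $N\setminus\{\pm I\}$ have the same square, either $I$ or $-I$. In the second case $N$ has a unique involution, so it is cyclic or generalised quaternion \cite[III.8.2]{Hup}; then $S$ is generated by two elements and $m\leq4$. Therefore $N$ is elementary abelian.

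Let $\Lambda$ be the set of the $m$ homomorphisms $\lambda\colon N\to\{\pm1\}$ with $\lambda(-I)=-1$. The traces show that each occurs exactly once in $\R^m$. By irreducibility, $L=X/N\cong G/S$ is transitive on $\Lambda$. Also $L$ is faithful and transitive on $S\setminus\{1\}$. A linear group over a finite field has equally many orbits on vectors and on linear forms, so $L$ is faithful and transitive on the set $\Theta$ of the $m-1$ non-trivial characters of $S$. As $m$ and $m-1$ are coprime, $L$ is transitive on $\Lambda\times\Theta$. The map $(\lambda,\theta)\mapsto(\lambda,\lambda\theta)$ identifies $\Lambda\times\Theta$ with the set of ordered pairs of distinct elements of $\Lambda$. Thus $L$ acts faithfully and $2$-transitively on $\Lambda$.

A normal $2$-subgroup of $L$ fixes a point of $\Theta$, since $|\Theta|$ is odd, and so is trivial. Hence the socle of $L$ appears in Table~\ref{groups}, with $m$ a power of $2$. Outside lines 1 and 4, every degree in the table has an odd divisor greater than $1$. (In line 3 take $r^2-r+1$. In line 9 take $(r^e-1)/(r-1)$ if $n$ has an odd divisor $e>1$, and otherwise the odd part of $r^2+1$.) So the socle of $L$ is $\alt_m$ or $\PSL_2(m-1)$. Neither can act faithfully on the $m-1$ points of $\Theta$, the first by its order and the second by Proposition~\ref{facts}.
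\end{proof}

It remains to identify the short codes.

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{binary} gives the assertions about $q$ and $W$, and if $C=W$ then outcome 1 holds. Suppose that $C\neq W$. Then $m\leq12$ by Lemmas~\ref{simple} and~\ref{affine}. Since $C=-C$, every codeword other than $\pm\one$ has weight between $5$ and $m-5$, so $m\geq10$. Write $|C|=2n$. Taking $a=b=\one$ in \eqref{frame} gives
\begin{equation}\label{count}
 m(n-m)=\sum\ip\alpha\one^2,
\end{equation}
where the sum has one term for each of the $n-1$ pairs $\{\alpha,-\alpha\}$ in $C\setminus\{\pm\one\}$. Note also that if $\alpha,\beta\in\{\pm1\}^m$ and $\one,\alpha,\beta$ are mutually orthogonal, then
\begin{equation}\label{quarter}
 |\{i\in M\mid\alpha_i=\beta_i=1\}|=\tfrac14\ip{\one+\alpha}{\one+\beta}=m/4.
\end{equation}

Suppose that $m=10$. Every term of the sum in \eqref{count} is $0$, so $n=10$. By transitivity, codewords from different pairs are orthogonal. This contradicts \eqref{quarter}, as $4\nmid10$.

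Suppose that $m=11$. Every term is $1$, so $11(n-11)=n-1$ and $n=12$. Thus $C$ consists of $\pm\one$, eleven words of weight $5$, and their negatives. As $Y$ is $2$-homogeneous, each pair of entries lies in the supports of exactly $11\binom52/\binom{11}2=2$ of those eleven words. The supports therefore form the $2$-$(11,5,2)$ design, and outcome 3 holds.

Suppose that $m=12$, and let $c$ be the number of codewords of weight $5$. Then \eqref{count} reads $12(n-12)=4c$. Since $c\leq n-1$, we get $c\geq3(c-11)$, so $c\leq16$. By $2$-homogeneity, $\binom{12}2=66$ divides $\binom52c=10c$, so $33$ divides $c$. Hence $c=0$ and $n=12$. By transitivity, codewords from different pairs are orthogonal, and so $\delta=6$. Fix an entry $*$. The twelve codewords with $\alpha_*=1$ are the rows of a square matrix with orthogonal rows, and hence with orthogonal columns. Delete the row $\one$ and the column $*$. Each remaining row has five entries $+1$, and by \eqref{quarter}, applied to the columns, their positions form the $2$-$(11,5,2)$ design. The negative of the row giving a block $D$ is the codeword with support $D\cup\{*\}$. So $C=\cH$ and outcome 2 holds.
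\end{proof}

\end{document}
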